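\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mg}{\mathfrak g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\ol}{\overline}

\begin{document}

\title[Subsonic Beltrami flow for the Euler--Poisson system]{Subsonic Beltrami flow for the three dimensional Euler--Poisson system: existence and uniqueness up to the sonic speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady subsonic flows with nonzero vorticity for the Euler--Poisson system in three dimensional nozzles of general shape, bounded or infinitely long. No symmetry is assumed and no background solution is used. The flows have a constant pseudo-Bernoulli function, so the vorticity is a multiple $\mu$ of the momentum. We prescribe $\mu$ and the mass flux at the entrance, and the size of $\mu$ is restricted only by an explicit bound involving the first eigenvalue of the curl operator. For every measurable datum below this bound we construct subsonic flows. In a bounded nozzle we obtain every maximal Mach number in $(0,1)$, and a subsonic-sonic limit. For constant $\mu$ we prove, in every nozzle, uniqueness among all subsonic flows, stability, and existence up to a critical flux at which the maximal Mach number tends to one. In bounded nozzles without recirculation, global uniqueness persists for an infinite dimensional family of nonconstant data. The proofs rest on a monotonicity inequality for the momentum whose constant does not degenerate at the sonic speed.
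\end{abstract}

\maketitle

\section{Introduction and Main Results}
\subsection{Preliminary}
The steady isentropic \emph{Euler--Poisson system}
\begin{equation}\label{EP}
\Div(\rho u)=0,\qquad \Div(\rho u\otimes u)+\nabla p=\rho\nabla\Phi,\qquad \Delta\Phi=\rho-b
\end{equation}
governs the flow of electrons in a semiconductor device or a plasma. The unknowns are the density $\rho$, the velocity $u$ and the electric potential $\Phi$, and $b>0$ is the background charge. We take $p=\rho^\gamma/\gamma$ with $\gamma\ge1$. The sound speed, the enthalpy and the Mach number are
\[
c=\rho^{(\gamma-1)/2},\qquad h(\rho)=\int_1^\rho r^{\gamma-2}\,dr,\qquad M=|u|/c .
\]

Degond and Markowich \cite{DM} constructed multidimensional potential flows of small velocity for the semiconductor model. Bae, Duan and Xie \cite{BDX} removed the smallness of the velocity for potential flows close to a one dimensional solution of \eqref{EP}. Vorticity was added in two dimensions \cite{BDX2}, under axial symmetry \cite{BW}, and in rectangular nozzles \cite{W19}, each time as a small perturbation of a one dimensional flow. Recently Bae, Duan and Xie \cite{BDX26} proved that irrotational subsonic flow in a flat bounded nozzle is unique in the large, and they left the rotational case open.

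For the Euler system, the basic problem goes back to Bers \cite{Bers}: in a given nozzle, find a unique subsonic flow for each mass flux below a critical value at which the flow becomes sonic. It is solved for potential flow in every dimension \cite{DXY}. For rotational flow there is an extensive theory when a stream function is available, that is, in two dimensions or under axial symmetry; see \cite{XX,CHWX,WWW} and the references there. Without symmetry, the three dimensional results known to us concern small vorticity in bounded rectangular nozzles \cite{CX,W15}; see \cite{Al} for incompressible flow.

Our aim is a three dimensional theory of rotational flows which is not perturbative in the shape or length of the nozzle, in the electric data, in the Mach number, or in the vorticity. We consider flows whose pseudo-Bernoulli function $\frac12|u|^2+h(\rho)-\Phi$ is constant, and we normalize the constant to zero. The momentum equation then reads $u\times\curl u=0$. In two dimensions this means that the flow is irrotational. In three dimensions it leads to the \emph{Beltrami flows}
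\begin{equation}\label{Bel}
\rho=h^{-1}\big(\Phi-\tfrac12|u|^2\big),\qquad \curl u=\mu\,\rho u,\qquad \Div(\mu\rho u)=0 .
\end{equation}
We call $\mu$ the \emph{twist}. It is transported along streamlines, so the system is of mixed elliptic-hyperbolic type. The case $\mu=0$ is the potential flow of \cite{BDX}.

A \emph{nozzle} is a simply connected domain $\Om\subset\R^3$ with smooth boundary which consists of a bounded Lipschitz domain $\Om_0$ and zero, one or two \emph{outlets} with disjoint closures. An outlet is a set $\Psi(D\times[0,\infty))$ attached to $\Om_0$ along $\Psi(D\times\{0\})$. Here $D$ is the unit disc, and $\Psi$ is a bi-Lipschitz embedding of $\ol D\times[0,\infty)$ whose derivatives of all orders are bounded. The bounded components of $\R^3\setminus\Om$ are called \emph{obstacles}, and $\Gamma$ denotes $\partial\Om$ without the boundaries of the obstacles. The axial coordinate $s$ equals $0$ on $\Om_0$. At $\Psi(y,t)$ it equals $t$ in the first outlet and $-t$ in the second.

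The distribution of the mass flux is a signed measure $\mg$ on $\partial\Om\cup\{\pm\infty\}$ whose positive and negative parts both have mass one:
\[
\mg=g\,dS,\qquad \mg=g\,dS+\delta_{+\infty}\ \text{ with } g\le0,\qquad \mg=\delta_{+\infty}-\delta_{-\infty}
\]
for zero, one and two outlets, respectively. The function $g$ is smooth and supported in $\Gamma\cap\partial\Om_0$, and $g=0$ in the last case. The \emph{entrance} is the set $\{g<0\}$, or the point $-\infty$ in the last case. Let $\mathcal T$ be the set of locally Lipschitz functions on $\ol\Om$ whose gradient has bounded support. For $f\in L^\infty(|\mg|)$ we write
\[
\cD v=f\mg\qquad\text{if}\qquad \int_\Om v\cdot\nabla\eta\,dx=\int\eta f\,d\mg\quad\text{for all }\eta\in\mathcal T .
\]
This says that $\Div v=0$, that $v\cdot n=fg$ for the outer normal $n$, and that the fluxes through the outlets in the direction of increasing $s$ are $f(\pm\infty)$.

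The contact $\Gamma_D\subset\partial\Om$ is a compact surface with smooth edge, possibly empty. We impose
\begin{equation}\label{Poi}
\Delta\Phi=\rho-b\ \text{ in }\Om,\qquad \Phi=\Phi_D\ \text{ on }\Gamma_D,\qquad \partial_n\Phi=0\ \text{ on }\partial\Om\setminus\Gamma_D .
\end{equation}
The functions $b$ and $\Phi_D$ are smooth on $\ol\Om$ with bounded derivatives, and $\inf b>0$, $\inf\Phi_D>h(0+)$. Fix constants $b_->0$ and $\rho^*$ such that
\begin{equation}\label{rhostar}
b_-\le b\le\rho^*/k_\gamma,\qquad h(b_-)\le\Phi_D\le h(\rho^*),
\end{equation}
where $k_\gamma=(\frac{\gamma+1}{2})^{1/(\gamma-1)}\le\sqrt e$ and $k_1=\sqrt e$. We refer to $\gamma,\Om,\mg,\Gamma_D,b,\Phi_D,b_-,\rho^*$ as \emph{the data}.

\subsection{Main theorems}
\begin{problem}\label{P}
Let $J\ge0$ be the mass flux, and let $\mu_0$ be a bounded measurable function on the entrance, with essential infimum $\kappa_-$ and essential supremum $\kappa_+$. Find bounded functions $u$, $\Phi\in H^1_{loc}(\ol\Om)$ and $\mu$, with $\inf\rho>0$, which satisfy \eqref{Bel}, \eqref{Poi} and
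\begin{equation}\label{bc}
\cD(\rho u)=J\mg,\qquad \cD(\mu\rho u)=J\nu\mg,\qquad \kappa_-\le\mu,\nu\le\kappa_+ ,
\end{equation}
for some function $\nu$ equal to $\mu_0$ on the entrance.
\end{problem}
Here only $\Phi$ is required to be in $H^1_{loc}$. The bounds on $\mu$ in \eqref{bc} serve to restrict the twist on streamlines that do not come from the entrance. In particular, $\mu$ is constant if $\mu_0$ is constant, as is always the case with two outlets. Put $M^*=\sup_\Om M$. A solution is \emph{subsonic} if $M^*<1$, and \emph{subsonic-sonic} if $M^*\le1$.

Let $H=\{v\in L^2(\Om):\cD v=0\}$, and let $\lambda=\lambda(\Om)$ be the largest constant in the helicity inequality (cf.\ \cite{AK})
\begin{equation}\label{lam}
\lambda\Big|\int_\Om a\cdot v\,dx\Big|\le\|\curl a\|_{L^2}\|v\|_{L^2}\qquad(a\in L^2,\ \curl a\in H,\ v\in H).
\end{equation}
For bounded $\Om$ it is the smallest modulus of an eigenvalue of $\curl$ on $H$ \cite{YG}. We show in Lemma \ref{vec} that $\lambda>0$ for every nozzle, and that $\lambda\ge\pi/d$ if $\Om$ lies in a slab of width $d$. Our standing assumption is
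\begin{equation}\label{thr}
\|\mu_0\|_{L^\infty}\le\kappa<\lambda(\Om)/\rho^* .
\end{equation}

\begin{theorem}[Existence]\label{T1}
Let $\Om$ be a nozzle and let $\mu_0$ satisfy \eqref{thr}.
\begin{itemize}
\item[(a)] There is $J_0>0$, depending only on the data and $\kappa$, such that Problem \ref{P} has a subsonic solution for every $J\in[0,J_0]$.
\item[(b)] Let $\Om$ be bounded. For every $\theta\in(0,1)$ there is $J_\theta>0$ such that Problem \ref{P} has a solution with $M^*<\theta$ for each $J\in[0,J_\theta)$, and a solution with $M^*=\theta$ for $J=J_\theta$. Along a sequence $\theta\to1$, the latter solutions $(u,\Phi)$ converge a.e.\ to a subsonic-sonic solution with positive flux.
\end{itemize}
For every subsonic solution, $(u,\Phi)\in C^\beta(\ol\Om)\cap H^1_{loc}(\Om)$ for some $\beta>0$, and \eqref{EP} holds a.e. The limit in {\rm(b)} satisfies \eqref{EP} in the sense of distributions.
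\end{theorem}

\begin{theorem}[Uniform twist]\label{T2}
Let $\Om$ be a nozzle and let $\mu_0\equiv\sigma$ with $|\sigma|\rho^*<\lambda(\Om)$.
\begin{itemize}
\item[(a)] For each $J\ge0$ there is at most one subsonic solution $(u_\sigma,\Phi_\sigma)$. It is smooth in $\Om$.
\item[(b)] There is a critical flux $J_c\in(0,\infty)$ such that this solution exists for $0\le J<J_c$, depends continuously on $J$ in $L^\infty(\Om)$, and satisfies $M^*\to1$ as $J\uparrow J_c$. Along a sequence $J\uparrow J_c$ it converges a.e.\ to a subsonic-sonic weak solution of \eqref{EP} with flux $J_c$.
\item[(c)] Whenever $(u_\sigma,\Phi_\sigma)$ exists, there are $\eps_0,\vartheta,C>0$ with the following property. For each entrance twist $\mu_1$ with $\|\mu_1-\sigma\|_{L^\infty}\le\eps_0$, Problem \ref{P} has a subsonic solution with the same flux such that
\[
\|(u-u_\sigma,\Phi-\Phi_\sigma)\|_{L^\infty(\Om)}\le C\|\mu_1-\sigma\|_{L^\infty}^\vartheta .
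\]
\item[(d)] Suppose that an outlet is eventually a straight cylinder with cross-section $\Lambda$, that $b$ is constant there, and that $|\sigma|\rho^*<\lambda(\Lambda\times\R)$. Then $(u_\sigma,\Phi_\sigma)$ converges uniformly at infinity in this outlet to the unique subsonic solution in $\Lambda\times\R$ with the same $J$ and $\sigma$. That solution is independent of the axial variable.
\end{itemize}
\end{theorem}

We call a point of $\partial\Om$ \emph{regular} if $g\neq0$ there and it does not lie on the edge of $\Gamma_D$.

\begin{theorem}[Regularity and uniqueness for nonuniform twist]\label{T3}
Let $J>0$, and let $\mu_0$ be smooth and satisfy \eqref{thr}.
\begin{itemize}
\item[(a)] Every subsonic solution is smooth near each point of $\Om$ that is joined by a streamline in $\Om$ to a regular entrance point $x_0$, and $\mu=\mu_0(x_0)$ on that streamline.
\item[(b)] Let $\Om$ be bounded. Suppose that a solution $u_\sigma$ as in Theorem \ref{T2} satisfies $u_\sigma\cdot\nabla\tau>0$ on $\ol\Om$ for some $\tau\in C^1(\ol\Om)$. Let $\Sigma$ be a compact set of regular entrance points whose $u_\sigma$-streamlines run inside $\Om$ until they leave it at regular points. If $\mu_0-\sigma$ is supported in $\Sigma$ and is sufficiently small in $C^1$, then Problem \ref{P} with the flux of $u_\sigma$ has exactly one subsonic solution.
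\end{itemize}
\end{theorem}

In Theorems \ref{T2}(a) and \ref{T3}(b), a competing solution need not be close to any given flow, and it may have stagnation points or closed streamlines.

\begin{remark}\rm
Condition \eqref{thr} allows $|\curl u|$ to be comparable to $|u|/d$, for all Mach numbers and all lengths. It is close to the natural limit of the problem. If $\Om$ is bounded, $b$ is constant and $\Phi_D=h(b)$, the linearization at rest is $\curl u=\sigma bu$, $u\in H$. It first acquires a kernel at $|\sigma|b=\lambda$. With $\rho^*=k_\gamma b$, condition \eqref{thr} falls short of this value only by the factor $k_\gamma\le\sqrt e$.
\end{remark}

\begin{remark}\rm
The theorems also hold for the Euler system. Delete \eqref{Poi}, let $\Phi$ be a given constant, and put $\rho^*=h^{-1}(\Phi)$. The proofs are unchanged, except that $\Phi$ is not varied.
\end{remark}

\begin{remark}\rm
We do not treat variable entropy or a variable pseudo-Bernoulli function, and we prescribe the mass flux where \cite{BDX} prescribes the exit pressure. For nonuniform twist we prove uniqueness only under the hypotheses of Theorem \ref{T3}(b), and in an unbounded nozzle we prove existence only in the ranges of Theorems \ref{T1}(a) and \ref{T2}(c).
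\end{remark}

Several ingredients are borrowed. The cancellation behind the first equality in \eqref{id} below was found in \cite{BDX}, and the convexity of the set of subsonic states was exploited in \cite{BDX26}. Alternating between a div-curl problem and a transport problem is the scheme of Grad and Rubin \cite{GR}. Boulmezaoud and Amari \cite{BA} turned it into an existence proof for incompressible Beltrami fields in bounded domains, using a singular perturbation of the transport equation; see \cite{BMA} for constant factors in unbounded domains. Subsonic truncation and the sonic limit are classical tools \cite{Bers,XX,CHW}. The new points are the Mach-independent inequality \eqref{coco}, a truncation which preserves it, and a weighted form of \eqref{lam} with the same constant $\lambda$. Together they control the vorticity uniformly in the length of the nozzle.

\subsection{Subsonic states}
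For a state $(u,z)\in\R^3\times\R$, put $\rho=h^{-1}(z-\frac12|u|^2)$ and $m=\rho u$. Square brackets denote the difference of a quantity between two states or two solutions. For $0<\theta\le1$, the set of states with $M\le\theta$ is
\[
\mathcal S_\theta=\Big\{\big(1+\tfrac{\gamma-1}2\theta^2\big)|u|^2\le\theta^2\big(1+(\gamma-1)z\big),\quad 1+(\gamma-1)z>0\Big\}.
\]
It is convex, and Bernoulli's law gives
\begin{equation}\label{rhob}
h^{-1}(z)/k_\gamma\le\rho\le h^{-1}(z)\qquad\text{on }\mathcal S_1 .
\end{equation}

\begin{lemma}
As quadratic forms in $(du,dz)$,
\begin{equation}\label{id}
dm\cdot du+d\rho\,dz=\rho\Big(|du|^2-\frac{(u\cdot du)^2}{c^2}+\frac{dz^2}{c^2}\Big)=\frac{|dm|^2+(c^2-|u|^2)\,d\rho^2}{\rho}.
\end{equation}
Consequently, any two states in $\mathcal S_1\cap\{z\le h(\rho^*)\}$ satisfy
\begin{equation}\label{coco}
[m]\cdot[u]+[\rho][z]\ge|[m]|^2/\rho^* .
\end{equation}
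\end{lemma}
\begin{proof}
Put $t=u\cdot du$. Then $d\rho=\rho c^{-2}(dz-t)$ and $dm=\rho\,du+u\,d\rho$, which gives the first equality. If $Q$ is the form in \eqref{id}, then
\[
\rho Q-|dm|^2=\frac{\rho^2}{c^2}\big(dz^2-t^2-2t(dz-t)\big)-|u|^2d\rho^2=(c^2-|u|^2)\,d\rho^2 .
\]
The segment joining the two states stays in $\mathcal S_1\cap\{z\le h(\rho^*)\}$, where $\rho\le\rho^*$. The left side of \eqref{coco} is the integral of $Q$ along this segment, so \eqref{coco} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{maxp}
Every subsonic-sonic solution satisfies $h(b_-)\le\Phi\le h(\rho^*)$. Hence $b_-/k_\gamma\le\rho\le\rho^*$, and $|u|$ and $J$ are bounded in terms of the data.
\end{lemma}
\begin{proof}
By Caccioppoli's inequality, $\nabla\Phi$ is bounded in $L^2(\{|s-a|<1\})$ uniformly in $a$. Let $\psi=(\Phi-h(\rho^*))_+$. By \eqref{rhostar} and \eqref{rhob}, $\psi=0$ on $\Gamma_D$, and $\rho-b\ge c_0\psi$ on $\{\psi>0\}$ for some $c_0>0$. Testing \eqref{Poi} with $e^{-2\delta|s|}\psi$ gives
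\[
\int e^{-2\delta|s|}\big(|\nabla\psi|^2+c_0\psi^2\big)\le C\delta\int e^{-2\delta|s|}\psi|\nabla\psi| .
\]
For small $\delta$ this forces $\psi=0$. The lower bound follows in the same way from $\rho\le h^{-1}(\Phi)$. Finally $J=\int\rho u\cdot\nabla\eta$ for a fixed $\eta\in\mathcal T$ with $\int\eta\,d\mg=1$.
\end{proof}

Section \ref{S2} introduces a truncated problem and states two propositions about it. The first, on an elliptic system with given vorticity, is proved in Section \ref{S3}. The second is proved in Section \ref{S4} by a fixed point argument. Theorems \ref{T1} and \ref{T2} are deduced in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}.

\section{Truncated boundary value problem and Iteration scheme}\label{S2}
\subsection{Truncation of the equations}
By \eqref{thr} we can fix $R>\rho^*$ and $\ell>R/\lambda$ with $\kappa\ell<1$. Fix also $z_\pm$ with $h(0+)<z_-<h(b_-)$ and $h(\rho^*)<z_+<h(R)$. For $\theta\in(0,1)$ let
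\[
S=S_\theta=\mathcal S_\theta\cap\{z_-\le z\le z_+\}.
\]
In Sections \ref{S2}--\ref{S4}, constants depend on the data, $\kappa$ and $\theta$.

\begin{lemma}
There are $\eps\in(0,1)$ and a smooth, globally Lipschitz map $(A,B):\R^4\to\R^3\times\R$, equal to $(\rho u,\rho)$ on $S$, such that any two points $(u,z)$ of $\R^4$ satisfy
\begin{equation}\label{mono}
[A]\cdot[u]+[B][z]\ge\frac{|[A]|^2}{R}+\eps\big(|[u]|^2+[z]^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Take a slightly larger set $S'$ of the same form, containing $S$ in its interior, on which $M<1$ and $\rho<R$. By the two expressions in \eqref{id}, for small $\eps$ we have on $S'$
\[
Q\ge|dm|^2/R+\eps\,d\rho^2+2\eps(|du|^2+dz^2).
\]
Integrating along segments gives the same inequality for differences. After completing squares it reads
\[
\frac1R\Big|[m]-\frac R2[u]\Big|^2+\eps\Big([\rho]-\frac{[z]}{2\eps}\Big)^2\le\Big(\frac R4-2\eps\Big)|[u]|^2+\Big(\frac1{4\eps}-2\eps\Big)[z]^2 .
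\]
Thus $F=(m-\frac R2u,\ \rho-\frac z{2\eps})$ is $1$-Lipschitz on $S'$ with respect to two Euclidean norms. By Kirszbraun's theorem it has a $1$-Lipschitz extension to $\R^4$. Mollify the extension, and patch the result with $F$ by a cutoff which equals $1$ on $S$ and is supported in the interior of $S'$. On the support of the cutoff the mollifications converge to $F$ in $C^1$. So the patched map $\tilde F$ has Lipschitz constant as close to $1$ as we wish, and it satisfies the last display with $\eps$ in place of $2\eps$ on the right. Then $(A,B)=\tilde F+(\frac R2u,\frac z{2\eps})$ satisfies \eqref{mono}.
\end{proof}

The \emph{truncated problem} is Problem \ref{P} with $\rho u$ replaced by $m=A(u,\Phi)$, with $\rho$ in \eqref{Poi} replaced by $B(u,\Phi)$, and without the conditions on $\rho$. Lemma \ref{maxp} has two consequences.
\begin{itemize}
\item[(I)] A solution of Problem \ref{P} with $M^*\le\theta$ takes values in $S$ and solves the truncated problem. It stays at positive distance from $\partial S$ exactly when $M^*<\theta$.
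\item[(II)] A solution of the truncated problem with values in $S$ solves Problem \ref{P}, with $M^*\le\theta$.
\end{itemize}

\subsection{Iteration scheme}
Call a field $j\in L^\infty(\Om)$ \emph{admissible} if $\cD j=f\mg$ for some $f\in L^\infty(|\mg|)$. Given $J$ and an admissible $j$, we first solve the elliptic system
\begin{equation}\label{frozen}
\curl u=j,\qquad \cD A(u,\Phi)=J\mg,\qquad \Delta\Phi=B(u,\Phi)-b,
\end{equation}
with the boundary conditions of \eqref{Poi}. We then transport $\mu_0$ along $m=A(u,\Phi)$ and replace $j$ by $\mu m$.

Write $Y=(u,\Phi,\nabla\Phi)$. For $\delta\in(0,1]$ and $a$ in the range of $s$, put
\[
\zeta=e^{-\delta|s-a|},\qquad \|v\|_\zeta=\|\zeta v\|_{L^2(\Om)},\qquad N(v)=\sup_a\|v\|_\zeta .
\]
For fixed $\delta$, the norm $N(v)$ is equivalent to $\sup_a\|v\|_{L^2(\{|s-a|<1\})}$.

\begin{proposition}\label{P1}
There are $\delta,\beta\in(0,1)$ with the following properties. For $J\ge0$ and admissible $j$, the system \eqref{frozen} has a unique solution with $N(Y)<\infty$. Any two solutions satisfy
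\begin{align}
N([Y])&\le C\big(N([j])+|[J]|\big),\label{e1}\\
N([m])&\le\ell\,N([j])+C\big(|[J]|+\|[f]\|_{L^\infty}\big),\label{e2}
\end{align}
and each solution satisfies
\begin{equation}\label{e3}
\|(u,\Phi)\|_{C^\beta(\ol\Om)}\le C\big(1+J+N(j)^{1/2}\|j\|_{L^\infty}^{1/2}\big).
\end{equation}
If $J_k\to J$ and $j_k\to j$ weakly-$*$ in $L^\infty$, then $(u_k,\Phi_k)\to(u,\Phi)$ locally uniformly on $\ol\Om$. For $J=0$ and $j=0$ the solution is a \emph{rest state} $(0,\Phi_0)$, with $m=0$ and $h(b_-)\le\Phi_0\le h(\rho^*)$.
\end{proposition}

The decisive point is the value of the constant $\ell$ in \eqref{e2}.

\begin{proposition}\label{P2}
Fix $J_1>0$ and let $\mu_0$ satisfy \eqref{thr}.
\begin{itemize}
\item[(a)] The truncated problem has a solution for each $J\in[0,J_1]$. All such solutions are bounded in $C^\beta(\ol\Om)$ by a constant $C(J_1)$.
\item[(b)] Let $(u,\Phi)$ be one of them. Let $(u',\Phi')$ solve the truncated problem with flux $J'\le J_1$ and constant twist $\sigma$, $|\sigma|\le\kappa$. Then, with $\vartheta=2\beta/(2\beta+3)$,
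\begin{equation}\label{stab}
\|(u-u',\Phi-\Phi')\|_{L^\infty}\le C(J_1)\big(|J-J'|+J'\|\mu_0-\sigma\|_{L^\infty}\big)^\vartheta .
\end{equation}
\item[(c)] If $\Om$ is bounded, then Problem \ref{P} has either a solution with $J=J_1$ and $M^*<\theta$, or a solution with $J\le J_1$ and $M^*=\theta$.
\end{itemize}
\end{proposition}

\section{Estimates for the elliptic system}\label{S3}
\subsection{Divergence free fields in a nozzle}
Put $V_k=\{k<s<k+1\}$ for $k\in\mathbb Z$. Let $\mathcal C$ be the space of $j\in L^2_{loc}(\ol\Om)$ such that $\int j\cdot\nabla\eta=0$ for all smooth $\eta$ of bounded support which vanish near $\Gamma$ and are constant near each obstacle. It contains every curl that lies in $L^2_{loc}(\ol\Om)$, and every $j$ with $\cD j=f\mg$.

\begin{lemma}\label{vec}
The following hold with $C$ independent of $\delta$ and $a$.
\begin{itemize}
\item[(a)] If $f\in L^\infty(|\mg|)$ and $\int f\,d\mg=0$, there is a field $Ef$ with $\cD Ef=f\mg$ and $\|Ef\|_{L^2(\{|s-a|<1\})}\le C\|f\|_{L^\infty}$.
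\item[(b)] There is a linear map $\cB$ on $\mathcal C$ with $\curl\cB j=j$ and
\[
\|\cB j\|_{H^1(\{|s-a|<1\})}\le C\|j\|_{L^2(\{|s-a|<5\})}.
\]
In particular $\cB$ is bounded in $L^2$ and in $\|\cdot\|_\zeta$.
\item[(c)] $\lambda>0$. If $\Om$ lies in a slab of width $d$, then $\lambda\ge\pi/d$.
\item[(d)] If $\curl u=i$, $\cD i=\cD v=0$ and $\zeta u,\zeta i,\zeta v\in L^2$, then
\begin{equation}\label{whel}
\Big|\int\zeta^2u\cdot v\Big|\le\Big(\frac{\|i\|_\zeta}{\lambda}+C\delta\big(\|i\|_\zeta+\|u\|_\zeta\big)\Big)\|v\|_\zeta .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(a) In an outlet, take the Piola transform under $\Psi$ of the constant axial field with flux $f(\pm\infty)$. In $\Om_0$, take the gradient of the harmonic function with the matching Neumann data. These data have integral $\int f\,d\mg=0$.

(b) We describe the construction in the first outlet; the second is treated alike. Let $U_0=\{|s|<2\}$ and $U_k=\{k<s<k+2\}$ for $k\ge1$. On a bounded Lipschitz domain, a divergence free $L^2$ field with zero flux through each boundary component is the curl of an $H^1$ field \cite[Theorem I.3.4]{GiR}. This applies to $j\in\mathcal C$ on each $U_k$, and gives bounded linear maps $\cB_k$ into $H^1(U_k)$. The bounds are uniform in $k$, by pulling back with $\Psi$. On $V_k$, $k\ge1$, we have $\cB_kj-\cB_{k-1}j=\nabla\phi_k$, with $\phi_k\in H^2(V_k)$ of mean zero. Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Define $\cB j=\cB_0j$ on $\{|s|\le1\}$, and
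\[
\cB j=\cB_{k-1}j+\nabla\big(\chi(s-k)\phi_k\big)\qquad\text{on }V_k .
\]

(c) Let $\nabla\varphi\in L^2$. Replace $\varphi$ on $\{s>k+1\}$ by its mean over $V_k$, interpolate on $V_k$, and do the same in the other outlet. By Poincar\'e's inequality the resulting gradients tend to $\nabla\varphi$ in $L^2$. Hence $H$ is orthogonal to all $L^2$ gradients. For $a$ as in \eqref{lam}, the field $a-\cB\curl a$ is such a gradient, because $\Om$ is simply connected. So $\lambda>0$ by (b).

If $\Om\subset\{0<x_1<d\}$, extend $j=\curl a\in H$ by zero to a divergence free field on $\R^3$, and put
\[
G(x)=\frac12\int\operatorname{sgn}(x_1-t)\,j(t,x_2,x_3)\,dt .
\]
Then $\Div G=0$ and $\partial_1G=j$, so $\curl(G\times e_1)=j$. Since $G|_{x_1=d}=-G|_{x_1=0}$, Fourier series give $\|G\|_{L^2(\Om)}\le\frac d\pi\|j\|_{L^2}$. The field $a-G\times e_1$ is an $L^2$ gradient, and the claim follows.

(d) The function $v\cdot\nabla\zeta$ vanishes in $\Om_0$. It has mean zero on each $V_k$: test $\cD v=0$ with the function of $s$ which equals $\zeta$ on $V_k$ and is constant on either side. Solving $\Div r_v=v\cdot\nabla\zeta$ in $H^1_0(V_k)$ for each $k$ gives a field with $\|r_v\|_{L^2}\le C\delta\|v\|_\zeta$. The field $\hat v=\zeta v-r_v$ is divergence free, tangent to $\partial\Om$ and square integrable. Its flux through an outlet is constant, hence zero, and so $\hat v\in H$. Define $\hat\imath=\zeta i-r_i\in H$ in the same way. Then
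\[
\curl(\zeta u)=\hat\imath+e,\qquad e=r_i+\nabla\zeta\times u,\qquad \|e\|_{L^2}\le C\delta(\|i\|_\zeta+\|u\|_\zeta).
\]
The first identity shows that $e\in\mathcal C$. Now write
\[
\int\zeta^2u\cdot v=\int(\zeta u-\cB e)\cdot\hat v+\int\cB e\cdot\hat v+\int\zeta u\cdot r_v .
\]
Apply \eqref{lam} to the first term, and the Cauchy--Schwarz inequality to the others.
\end{proof}

\subsection{Unique solvability and weighted $L^2$ estimates}
Define $T(u,z,q)=(A(u,z),B(u,z),q)$ on $\R^7$. By \eqref{mono}, $T$ is Lipschitz and strongly monotone. Given $\R^7$-valued functions $Y_0$ and $F$, consider the problem of finding $Y=Y_0+(\nabla\varphi,\psi,\nabla\psi)$, with $\psi=0$ on $\Gamma_D$, such that
\begin{equation}\label{weak}
\int(T(Y)-F)\cdot(\nabla\eta,\chi,\nabla\chi)=0
\end{equation}
for all $\eta\in\mathcal T$ and all $\chi\in H^1$ of bounded support with $\chi=0$ on $\Gamma_D$. Since $\Om$ is simply connected, \eqref{frozen} is the case
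\[
Y_0=(\cB j,\Phi_D,\nabla\Phi_D),\qquad F=(J\,E1,\,b,\,0).
\]

Take two solutions with $\|Y\|_\zeta<\infty$, and write $[Y]-[Y_0]=X=(\nabla\varphi,\psi,\nabla\psi)$. The first component $v$ of $[T(Y)-F]$ satisfies $\cD v=0$. Use \eqref{whel} with $u=\nabla\varphi$ and $i=0$, and use \eqref{weak} with $\chi=\zeta^2\psi$. This gives
\[
\Big|\int\zeta^2[T(Y)-F]\cdot X\Big|\le C\delta\,\|[T(Y)-F]\|_\zeta\|X\|_\zeta .
\]
Combining this with $[T(Y)]\cdot[Y]\ge\eps|[Y]|^2$, we get for all small $\delta$
\begin{equation}\label{lip}
\|[Y]\|_\zeta\le C\big(\|[Y_0]\|_\zeta+\|[F]\|_\zeta\big).
\end{equation}
This proves uniqueness and \eqref{e1}.

If $Y_0$ and $F-T(0)$ lie in $L^2$, then \eqref{weak} is solved by the Browder--Minty theorem in the closed subspace of $L^2$ formed by the fields $X$. If they only have finite $N$-norm, cut them off to $\{|s|<L\}$. By \eqref{lip} the solutions converge in $\|\cdot\|_\zeta$ as $L\to\infty$, and the limit is a solution. Comparison with the solution $Y=0$ for $Y_0=0$, $F=T(0)$ gives, for \eqref{frozen},
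\begin{equation}\label{L2}
N(Y)\le C(1+J+N(j)).
\end{equation}

The same argument without the first component solves $\Delta\Phi_0=B(0,\Phi_0)-b$. The function $B(0,\cdot)$ is strongly increasing and equals $h^{-1}$ on $[z_-,z_+]$. So the proof of Lemma \ref{maxp} gives $h(b_-)\le\Phi_0\le h(\rho^*)$. Then $A(0,\Phi_0)=0$, and $(0,\Phi_0)$ is the solution for $J=0$, $j=0$.

We now prove \eqref{e2}. Put $P=|[J]|+\|[f]\|_{L^\infty}$ and
\[
v=[m]-[J]E1,\qquad i=[j]-E[f],\qquad \tilde u=[u]-\cB E[f].
\]
Then $\cD v=\cD i=0$ and $\curl\tilde u=i$. The three subtracted fields have $\|\cdot\|_\zeta$-norm at most $C_\delta P$. Testing the difference of the Poisson equations with $\zeta^2[\Phi]$ gives
\[
\int\zeta^2\big([B][\Phi]+|\nabla[\Phi]|^2\big)\le C\delta\|[Y]\|_\zeta^2 .
\]
Use \eqref{mono}, then \eqref{whel} for $\tilde u$ and $v$, and the bound $|[m]|\le C|[Y]|$. We obtain
\begin{align*}
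\frac{\|[m]\|_\zeta^2}R+\eps\|[Y]\|_\zeta^2
&\le\int\zeta^2[m]\cdot[u]+C\delta\|[Y]\|_\zeta^2\\
&\le\Big(\frac1\lambda+C\delta\Big)\|[j]\|_\zeta\|[m]\|_\zeta+C\delta\|[Y]\|_\zeta^2\\
&\qquad+C_\delta P\big(\|[j]\|_\zeta+\|[Y]\|_\zeta+P\big),
\end{align*}
where $C$ does not depend on $\delta$. Fix $\delta$ so small that \eqref{lip} holds, $C\delta\le\eps/2$, and $\ell':=R(\lambda^{-1}+C\delta)<\ell$. The terms containing $[Y]$ are absorbed. Thus $x=\|[m]\|_\zeta$ and $y=\|[j]\|_\zeta$ satisfy $x^2\le\ell'xy+CP(y+P)$. Hence
\[
x\le\ell'y+\big(CP(y+P)\big)^{1/2}\le\ell y+CP .
\]
Taking the supremum over $a$ proves \eqref{e2}.

\subsection{$C^\beta$ estimates}
As in \cite{BDX}, the equations are now treated one at a time. Put
\[
K=1+J+\sup_a\|j\|_{L^4(\{|s-a|<1\})}\le C\big(1+J+N(j)^{1/2}\|j\|_{L^\infty}^{1/2}\big).
\]
By \eqref{L2}, $N(Y)+N(\Delta\Phi)\le CK$. Since $2>3/2$, the De Giorgi estimate for the mixed boundary value problem \cite{St} gives $\|\Phi\|_{C^\alpha(\ol\Om)}\le CK$ for some $\alpha\in(0,\frac14]$.

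Cover $\ol\Om$ by balls and by flattened boundary half-balls of uniform size. On each of them, the regularized Poincar\'e operator of \cite{CM} gives a field $w$ with $\curl w=j$. This operator gains one derivative in the Sobolev and Besov scales. Therefore
\[
u=\nabla\varphi+w,\qquad \|w\|_{C^{1/4}}\le C\|w\|_{W^{1,4}}\le CK,
\]
where we take $\varphi$ of mean zero. The function $\varphi/K$ is bounded in $H^1$. It solves $\Div\mathbf a(x,\nabla(\varphi/K))=0$, with conormal data $Jg/K$, where
\[
\mathbf a(x,q)=K^{-1}A\big(Kq+w(x),\Phi(x)\big).
\]
By \eqref{mono}, $D_q\mathbf a$ is bounded and uniformly positive. Moreover
\[
|\mathbf a(x,0)|\le C,\qquad |\mathbf a(x,q)-\mathbf a(y,q)|\le C(1+|q|)|x-y|^\alpha .
\]
These conditions survive the flattening, and their constants do not depend on $K$. Under them, weak solutions with H\"older conormal data are locally bounded and satisfy a $C^{1,\beta}$ estimate up to the boundary, with $\beta$ and the bound depending only on these constants and the $H^1$ norm. This is the local form of \cite[Theorem 2]{Li}. Hence $\|u\|_{C^\beta}\le CK$, and \eqref{e3} follows on taking $\beta\le\alpha$.

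Finally, let $j_k\to j$ weakly-$*$. By Lemma \ref{vec}(b) and Rellich's theorem, $\cB j_k\to\cB j$ in $L^2_{loc}(\ol\Om)$. The convergence holds in $\|\cdot\|_\zeta$ too, because $N(\cB j_k)$ is bounded. Then \eqref{lip} and \eqref{e3} give locally uniform convergence of $(u_k,\Phi_k)$. Proposition \ref{P1} is proved. \qed

\section{Proof of Proposition \ref{P2}}\label{S4}
Let $m$ be bounded and continuous on $\ol\Om$, with $\cD m=J\mg$. Let $\mathcal M(m,J)$ be the set of all $\mu$ for which there is $\nu$ with
\[
\cD(\mu m)=J\nu\mg,\qquad\kappa_-\le\mu,\nu\le\kappa_+,\qquad\nu=\mu_0\ \text{on the entrance}.
\]
Since $m$ may have zeros and closed streamlines, we do not try to select one element of this set.

\begin{lemma}\label{tr}
$\mathcal M(m,J)$ is convex and nonempty. Suppose that $J_k\to J$, that $m_k\to m$ locally uniformly, and that $\mu_k\in\mathcal M(m_k,J_k)$ converge weakly-$*$ to $\mu$. Then $\mu\in\mathcal M(m,J)$.
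\end{lemma}
\begin{proof}
Convexity is clear. So is the last assertion, after passing to a subsequence along which $\nu_k$ converges weakly-$*$. If $J=0$ or there are two outlets, the set contains a constant.

Otherwise, let $\Om^L=\Om\cap\{s<L\}$, and put $\mu_0=\kappa_-$ on the section $\{s=L\}$ if there is one. For $\epsilon>0$ we seek $\mu\in H^1(\Om^L)$ such that, for all $\eta\in H^1(\Om^L)$,
\[
\int_{\Om^L}(\epsilon\nabla\mu-\mu m)\cdot\nabla\eta+\int_{\partial\Om^L}(m\cdot n)_+\mu\eta=\int_{\partial\Om^L}(m\cdot n)_-\mu_0\eta .
\]
For $\eta=\mu$ the left side equals $\epsilon\int|\nabla\mu|^2+\frac12\int|m\cdot n|\mu^2$. So the Lax--Milgram theorem applies, and $\epsilon\|\nabla\mu\|_{L^2}^2\le C(L)$. Each constant solves this problem when $\mu_0$ is replaced by that constant. Subtracting $\kappa_\pm$ and testing with $(\mu-\kappa_+)_+$ and $(\kappa_--\mu)_+$ gives $\kappa_-\le\mu\le\kappa_+$.

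Let $\epsilon\to0$, taking weak-$*$ limits of $\mu$ and of its trace on $\{g>0\}$. Then let $L\to\infty$. We obtain the required identity for test functions of bounded support. With one outlet it extends to $\mathcal T$ on setting $\nu(+\infty)=\int\mu_0|g|\,dS\in[\kappa_-,\kappa_+]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
(a) Define the iteration set
\[
\mathcal K=\big\{j\text{ admissible}:\ \|f\|_{L^\infty}\le\kappa J_1,\ N(j)\le R_0,\ \|j\|_{L^\infty}\le R_1\big\}.
\]
It is convex, and it is compact and metrizable in the weak-$*$ topology. For $J\le J_1$ and $j\in\mathcal K$, solve \eqref{frozen} and put
\[
\mathfrak I_J(j)=\{\mu m:\mu\in\mathcal M(m,J)\}.
\]
Each element of $\mathfrak I_J(j)$ is admissible, with $|f|=J|\nu|\le\kappa J_1$. Comparing with the rest state in \eqref{e2}, and using \eqref{e3}, we get
\[
N(\mu m)\le\kappa\ell R_0+CJ_1,\qquad \|\mu m\|_{L^\infty}\le C\big(1+J_1+\sqrt{R_0R_1}\big).
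\]
Since $\kappa\ell<1$, we can choose first $R_0$ and then $R_1$ so that $\mathfrak I_J(j)\subset\mathcal K$.

By Proposition \ref{P1} and Lemma \ref{tr}, the map $(J,j)\mapsto\mathfrak I_J(j)$ has nonempty convex values and a closed graph. The Kakutani--Fan--Glicksberg theorem \cite{Gl} states that such a self-map of a compact convex set in a locally convex space has a fixed point. A fixed point of $\mathfrak I_J$ solves the truncated problem.

Conversely, any solution of the truncated problem has $N(Y)<\infty$ by Caccioppoli's inequality, and $j=\mu m$ is admissible. The same two estimates give $N(m)\le\kappa\ell N(m)+CJ$ and $\|j\|_{L^\infty}\le C(J_1)(1+\|j\|_{L^\infty}^{1/2})$. Hence $N(m)\le CJ$ and $\|j\|_{L^\infty}\le C(J_1)$, and \eqref{e3} gives the H\"older bound.

(b) We have $[j]=\mu[m]+(\mu-\sigma)m'$ and $[f]=J\nu-J'\sigma$. Both $|\mu-\sigma|$ and $|\nu-\sigma|$ are at most $\|\mu_0-\sigma\|_{L^\infty}$, and $N(m')\le CJ'$. So \eqref{e2} gives
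\[
(1-\kappa\ell)N([m])\le C\big(|J-J'|+J'\|\mu_0-\sigma\|_{L^\infty}\big).
\]
The same bound follows for $N([j])$, and then for $N([Y])$ by \eqref{e1}. Interpolation with the $C^\beta$ bound yields \eqref{stab}.

(c) We make the flux part of the unknown. Let $\Theta(J,j)$ be the maximum over $x\in\ol\Om$ of the signed distance from $(u(x),\Phi(x))$ to $\partial S$, taken negative inside $S$. Since $\Om$ is bounded, $\Theta$ is continuous on $[0,J_1]\times\mathcal K$. Hence the map
\[
(J,j)\mapsto\big\{\min(J_1,\max(0,J-\Theta(J,j)))\big\}\times\mathfrak I_J(j)
\]
has a fixed point, which solves the truncated problem. If $\Theta>0$ there, then $J=0$. By \eqref{stab} the solution is then the rest state, for which $\Theta<0$, a contradiction. If $\Theta<0$, then $J=J_1$, and (I) and (II) give the first alternative. If $\Theta=0$, they give the second.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}
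By (I), a subsonic solution solves the truncated problem for any $\theta\in(M^*,1)$, so it is H\"older continuous. Write $u=\cB j+\nabla\varphi$. Since $\cB j$ and $\Phi$ are in $H^1_{loc}$, difference quotients in $\Div A(u,\Phi)=0$ give $u\in H^1_{loc}(\Om)$. By \eqref{Bel},
\[
\Div(\rho u\otimes u)=\rho\big(\tfrac12\nabla|u|^2+\curl u\times u\big)=\rho\nabla(\Phi-h(\rho))=\rho\nabla\Phi-\nabla p .
\]
Thus \eqref{EP} holds a.e.

\begin{lemma}\label{sonic}
Let $(u_k,\Phi_k,\mu_k)$ be subsonic solutions with the same $\mu_0$ and with fluxes $J_k\to J$. Along a subsequence, $(u_k,\Phi_k)$ converges a.e.\ to a subsonic-sonic solution with flux $J$, which satisfies \eqref{EP} in the sense of distributions.
\end{lemma}
\begin{proof}
By Lemma \ref{maxp} the solutions are uniformly bounded. Write $u_k=\cB j_k+\nabla\varphi_k$, with $\varphi_k$ of mean zero on $\Om_0$. The functions $\cB j_k$, $\varphi_k$ and $\Phi_k$ are bounded in $H^1_{loc}$, so we may assume that they converge in $L^2_{loc}$. For differences between the indices $k$ and $l$, and for $0\le\chi\in C_c^\infty(\Om)$, inequality \eqref{coco} gives
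\[
\frac1{\rho^*}\int\chi|[m]|^2\le\int\Big(\chi[m]\cdot\cB[j]-[\varphi]\,[m]\cdot\nabla\chi+\chi[\rho][\Phi]\Big)\longrightarrow0
\]
as $k,l\to\infty$. So we may assume that $(m_k,\Phi_k)$ converges a.e. The map $(u,z)\mapsto(m,z)$ is continuous and injective on the compact set $\mathcal S_1\cap\{z_-\le z\le z_+\}$. Hence $u_k$ converges a.e. Taking weak limits of $\mu_k$, $\nu_k$ and $\nabla\Phi_k$, we can pass to the limit in every equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Take $\theta=\frac12$. The rest state stays at positive distance from $\partial S$. By \eqref{stab} with $J'=0$, the solution from Proposition \ref{P2}(a) takes values in $S$ when $J$ is small. Apply (II).

(b) Use Proposition \ref{P2}(c) with $J_1$ larger than the bound on the flux in Lemma \ref{maxp}. It shows that there is a solution with $M^*=\theta$. The set of all such solutions is compact in $C^0(\ol\Om)$, by Proposition \ref{P2}(a) and Lemma \ref{tr}. Let $J_\theta$ be the least flux among them. It is positive, because the only subsonic solution with $J=0$ is the rest state. For $0<J_1<J_\theta$ the second alternative of Proposition \ref{P2}(c) is excluded, so the first one holds.

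In view of Lemma \ref{sonic}, it remains to show that $J_\theta$ stays away from $0$ as $\theta\to1$. Suppose that solutions $(u_k,\Phi_k,\mu_k)$ have $M^*=\theta_k\to1$ and $J_k\to0$. Apply \eqref{lam} to $a=u_k-\cB E(J_k\nu_k)$ and $v=m_k-J_kE1$. With Lemma \ref{maxp} this gives
\[
\frac{\|m_k\|_{L^2}^2}{\rho^*}\le\int m_k\cdot u_k\le\frac\kappa\lambda\|m_k\|_{L^2}^2+CJ_k ,
\]
where $C$ is independent of $\theta_k$. So $j_k=\mu_km_k$ is bounded and tends to $0$ in $L^2$.

Let $(\hat u_k,\hat\Phi_k)$ solve \eqref{frozen} for $(J_k,j_k)$, with the truncation at $\theta=\frac12$. By Proposition \ref{P1} it tends uniformly to the rest state. For large $k$ it therefore takes values in $S_{1/2}\subset S_{\theta_k}$, and so it also solves \eqref{frozen} with the truncation at $\theta_k$. By uniqueness it equals $(u_k,\Phi_k)$. Then $\theta_k\le\frac12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
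Fix $\kappa$ with $|\sigma|<\kappa<\lambda/\rho^*$.

(a) Two subsonic solutions solve a common truncated problem, and they coincide by \eqref{stab}. If $(u,\Phi)\in C^{k,\beta}_{loc}$, then $\curl u=\sigma\rho u$ and $\Delta\Phi$ lie in $C^{k,\beta}_{loc}$. Writing $u=\nabla\varphi+w$ locally as in Section \ref{S3}, Schauder theory gives $(u,\Phi)\in C^{k+1,\beta}_{loc}$. So the solution is smooth.

(c) Choose $\theta\in(M^*,1)$, so that $(u_\sigma,\Phi_\sigma)$ stays at positive distance from $\partial S$. By \eqref{stab}, the solutions of the truncated problem with nearby flux and nearby twist take values in $S$. By (II) they are subsonic solutions. This proves (c). It also shows that the set of fluxes for which $(u_\sigma,\Phi_\sigma)$ exists is open in $[0,\infty)$, and that the solution depends continuously on $J$.

(b) This open set contains $0$, and it is bounded by Lemma \ref{maxp}. Let $[0,J_c)$ be its component containing $0$. Suppose that $M^*\le\theta<1$ along a sequence $J_k\uparrow J_c$. By \eqref{stab}, these solutions converge uniformly to the solution of the truncated problem with flux $J_c$, which then takes values in $S$. So a subsonic solution exists for $J=J_c$, contrary to the definition of $J_c$. Hence $M^*\to1$. The last assertion is Lemma \ref{sonic}.

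(d) The translates of the solution along the outlet are bounded in $C^\beta$. Every locally uniform limit of them is a subsonic solution in the nozzle $\Lambda\times\R$, with $\Gamma_D=\emptyset$, flux $J$ and twist $\sigma$. By (a) there is only one such solution. Hence the whole family converges, and the limit is translation invariant.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}
\subsection{Regularity along streamlines}
We work near an interior point or a regular boundary point, and in the second case we flatten the boundary. There $\Phi\in W^{2,q}$ for all finite $q$, so $\Phi$ is Lipschitz. Write $u=\nabla\varphi+w$ as in Section \ref{S3}. Since $j$ is bounded, $w$ belongs to the Zygmund class $B^1_{\infty,\infty}$ \cite{CM}. With $\Delta_yw=w(\cdot+y)-w$, we therefore have
\[
\|\Delta_yw\|_{C^\beta}+\|\Delta_y\Phi\|_{C^\beta}\le C|y|^{1-\beta}.
\]
Let $y$ be arbitrary in the interior case, and tangential in the boundary case. Subtracting the equations at $x+y$ and at $x$, we see that $\Delta_y\varphi$ solves a linear conormal problem
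\[
\Div(\mathbf A\nabla\Delta_y\varphi+G)=0 .
\]
The matrix $\mathbf A$ is uniformly elliptic and bounded in $C^\beta$. The field $G$ and the boundary data are $O(|y|^{1-\beta})$ in $C^\beta$, and $|\Delta_y\varphi|\le C|y|$. The Schauder estimate gives $\|\Delta_yu\|_{C^\beta}\le C|y|^{1-\beta}$ in a smaller neighborhood. Hence $|\Delta_y\Delta_yu|\le C|y|$, and consequently
\begin{equation}\label{LL}
|\Delta_yu|+|\Delta_ym|\le C|y|\log(1/|y|)\qquad\text{for small }|y|.
\end{equation}
In particular, streamlines in $\Om$ are unique, and a streamline issuing from a regular point does not meet a zero of $m$.

Near a point of such a streamline, choose coordinates $(x',x_3)$ in which $m_3\ne0$. At a boundary point we take $x_3$ to be the normal coordinate. Both $\varrho=m_3$ and $\varrho=\mu m_3$ solve
\[
\partial_3\varrho+\Div'(\varrho V)=0,\qquad V=(m_1,m_2)/m_3 .
\]
By \eqref{LL}, $V$ is log-Lipschitz in $x'$, uniformly in $x_3$. For such a field the flow is unique and bi-H\"older, and every bounded solution $\varrho$ is the push-forward of its initial trace by the flow \cite{AB}. This statement is local because $V$ is bounded. It follows that the ratio $\mu$ of the two solutions is constant along streamlines. On the entrance the two traces are $m_3$ and $\mu_0m_3$, by \eqref{bc}.

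Cover the streamline by finitely many coordinate boxes. We conclude that $\mu$ is the transport of $\mu_0$ in a tube around it, and that $\mu$ is H\"older continuous there. Then $j$ is H\"older continuous, and Schauder theory gives $u\in C^{1,\alpha}$ in a thinner tube, for some $\alpha>0$. Now the flow is $C^{1,\alpha}$, so $\mu\in C^{1,\alpha}$ and $u\in C^{2,\alpha}$. Induction proves (a).

We record two facts from this proof. First, $\mu$ is continuous at regular entrance points, with value $\mu_0$. Second, the argument applies up to a regular exit point, and the $C^1$ bound for $m$ in the tube depends only on the data, $\kappa$, an upper bound $\theta<1$ for $M^*$, $\|\mu_0\|_{C^1}$, the coordinate boxes, and the lower bounds for $|m_3|$ in them.

\subsection{Global uniqueness}
Let $\epsilon=\|\mu_0-\sigma\|_{C^1}$ be small, and let $(\bar u,\bar\Phi,\bar\mu)$ be the solution from Theorem \ref{T2}(c). Its momentum $\bar m$ is uniformly close to that of $u_\sigma$. After multiplying $\tau$ by a constant independent of $\epsilon$, we have $\bar m\cdot\nabla\tau\ge1$ on $\ol\Om$.

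The hypothesis on $\Sigma$ also holds for a compact neighborhood of $\Sigma$. By part (a), $u_\sigma$ is smooth near the corresponding tube of streamlines. By Gronwall's inequality, the streamlines of $\bar m$ from this neighborhood stay close to those of $u_\sigma$ and leave $\Om$ at regular points. By the second fact above, $\bar m$ is bounded in $C^1$, uniformly in $\epsilon$, near the streamlines from $\Sigma$. Define $\tilde\mu=\mu_0(x_0)$ on the $\bar m$-streamline from $x_0\in\Sigma$, and $\tilde\mu=\sigma$ elsewhere. Then $\tilde\mu$ is Lipschitz on $\ol\Om$, and
\[
\bar m\cdot\nabla\tilde\mu=0,\qquad|\tilde\mu-\sigma|+|\nabla\tilde\mu|\le C\epsilon,\qquad\tilde\mu=\mu_0\ \text{on the entrance}.
\]

Let $(u,\Phi,\mu)$ be any subsonic solution with the same $J$ and $\mu_0$. Put $[m]=m-\bar m$ and $\xi=\mu-\tilde\mu$, so that $|\xi|\le C\epsilon$. Since $m\in H^1_{loc}$ and $\Div m=0$, the bounded solution $\xi$ of $\Div(\xi m)=-[m]\cdot\nabla\tilde\mu$ can be renormalized \cite{DL}:
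\[
\Div(\xi^2m)=-2\xi\,[m]\cdot\nabla\tilde\mu\qquad\text{in }\Om .
\]
Test this equation with $(\max\tau-\tau)\min(1,\operatorname{dist}(\cdot,\partial\Om)/r)$. On the left side there appears the boundary layer term
\[
\frac1r\int_{\{\operatorname{dist}(\cdot,\partial\Om)<r\}}\xi^2(\max\tau-\tau)\,m\cdot n .
\]
Its lower limit as $r\to0$ is nonnegative. Indeed, $m$ is continuous with $m\cdot n=Jg$, and $\xi$ tends to $0$ at almost every point where $g<0$. Hence
\[
\int\xi^2m\cdot\nabla\tau\le C\epsilon\|\xi\|_{L^2}\|[m]\|_{L^2}.
\]
Since $m\cdot\nabla\tau\ge1-C|[m]|$ and $|\xi|\le C\epsilon$, we obtain
\begin{equation}\label{xi}
\|\mu-\tilde\mu\|_{L^2}\le C\epsilon\|[m]\|_{L^2},
\end{equation}
with $C$ independent of the solution $(u,\Phi,\mu)$. Applied to $(\bar u,\bar\Phi,\bar\mu)$ itself, \eqref{xi} shows that $\bar\mu=\tilde\mu$.

Now $[m]\in H$, and
\[
\curl[u]=\sigma[m]+e,\qquad e=(\mu-\sigma)[m]+(\mu-\bar\mu)\bar m .
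\]
So $e\in\mathcal C$, and $\|e\|_{L^2}\le C\epsilon\|[m]\|_{L^2}$ by \eqref{xi}. The Poisson equations give $\int[\rho][\Phi]=-\int|\nabla[\Phi]|^2\le0$. Using \eqref{coco}, and \eqref{lam} with $a=[u]-\cB e$, we find
\[
\frac{\|[m]\|_{L^2}^2}{\rho^*}\le\int[m]\cdot[u]\le\Big(\frac{|\sigma|}\lambda+C\epsilon\Big)\|[m]\|_{L^2}^2 .
\]
No constant here depends on the Mach number of $u$. As $|\sigma|\rho^*<\lambda$, small $\epsilon$ forces $m=\bar m$, and then $\mu=\bar\mu$ by \eqref{xi}. The two solutions thus solve \eqref{frozen} with the same $J$ and $j$, for a common truncation. They coincide by Proposition \ref{P1}. This proves (b). \qed

\end{document}
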